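\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Rej}{\mathsf{Rej}}
\newcommand{\hF}{\widehat{F}}
\title{Optimal Testing of Reed-Muller Codes by a Variance Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the test that checks whether $f:\F_2^n\to\F_2$ has degree at most
$d$ by summing it over a random $(d+1)$-dimensional affine subspace.
Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman proved that a
function at distance $\delta$ from degree $d$ is rejected with probability at
least $\min\{2^d\delta,\epsilon_1\}$, for an absolute constant $\epsilon_1>0$.
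We give a short, self-contained proof, with $\epsilon_1=1/12$.

Like Kaufman and Minzer, we repair $f$ one point at a time. They locate a point
to repair using global hypercontractivity. We locate one using Parseval's
identity and the fact that a nonzero linear functional over $\F_2$ is balanced.
\end{abstract}

\section{Introduction}

If a function fails only a small fraction of its low-degree checks, must there
be a single point at which most of the checks fail? For polynomials over $\F_2$
the answer is yes, with ``small'' meaning an absolute constant, and optimal
testing of Reed-Muller codes follows from this fact. We show that it can be
proved by computing a variance.

\subsection{Local testing of Reed-Muller codes}

The Reed-Muller code $\mathrm{RM}(d,n)$ is the set of functions
$\F_2^n\to\F_2$ of degree at most $d$. Write $\delta_d(f)$ for the least
fraction of the values of $f$ that must be changed to reach this code. A
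\emph{$k$-flat} is a coset of a $k$-dimensional subspace. For $n\geq d+1$, the
\emph{$(d+1)$-flat test} draws a uniform $(d+1)$-flat and rejects if $f$ has
degree more than $d$ on it. Its rejection probability is denoted $\Rej(f)$. If
the directions of the flat are instead drawn independently, so that they may be
linearly dependent, one obtains the test that defines the Gowers norm $U^{d+1}$
\cite{Gow}.

Alon, Kaufman, Krivelevich, Litsyn and Ron \cite{AKKLR} proved a rejection
bound of $\Omega(\delta_d(f)/(d2^d))$. The optimal bound is due to
Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BKSSZ}, and we
know of two earlier ways to prove it.

The original proof is an induction on $n$. Its main step glues polynomials that
approximate $f$ on many hyperplanes into one polynomial, and shows that the
result approximates $f$. Separate arguments handle functions very close to the
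code and compare the test with a test on larger flats. This method was extended
to other fields and to lifted codes in \cite{HSS,HRS}.

The second proof, by Kaufman and Minzer \cite{KM}, is the closest to ours. They
show that the set of rejecting flats expands poorly in the affine Grassmann
graph, and that it is pseudorandom with respect to three kinds of restriction.
An expansion theorem, proved with the global hypercontractivity methods of
\cite{KMS}, then gives a point almost all of whose flats reject. Changing $f$
at that point lowers the rejection probability, and the step is repeated.
Minzer and Zheng \cite{MZ} extended this approach to sparser tests by working
with affine maps in place of flats. Both papers treat all finite fields; we
consider only $\F_2$.

\subsection{Main Result}

We prove the main theorem of \cite{BKSSZ} in the following form.

\begin{theorem}\label{thm:main}
For all $d\geq0$, all $n\geq d+1$ and every $f:\F_2^n\to\F_2$,
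\[
\Rej(f)\;\geq\;\min\{2^d\cdot\delta_d(f),\;1/12\}.
\]
\end{theorem}

The parameters chosen in \cite{BKSSZ} give $2^{-13}$ in place of $1/12$. The
statement is false with $0.29$ in place of $1/12$ (see Appendix~\ref{app}).

\subsection{Technique}

Let $\rho$ be the rejection probability of the Gowers norm test, and let $p(z)$
be its rejection probability when the base point is $z$. Thus $p$ has mean
$\rho$, and we want a point where $p$ is near $1$. Our main observation is that
$p$ can hardly fall \emph{below} its mean: $p(z)\geq\rho-\rho/2^{d+1}$ for
every $z$. On the other hand, when $\rho$ is small, the variance of $p$ is at
least about $\rho/2^{d+1}$. A function with so little room below its mean can
have this much variance only by rising about $1$ above its mean somewhere.

Parseval's identity in fact bounds the sum of two variances, one for points and
one for directions. A matching one-sided bound for directions shows that the
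second variance is negligible.

Several ingredients come from earlier work. The point-by-point repair, the use
of poor expansion, and the distinction between points and directions are from
\cite{KM}. Fourier analysis over tuples of spanning vectors, with characters
graded by rank, follows \cite{KMS,KM,MZ}. The one-sided bounds refine the lemma
of \cite{BKSSZ} that a function of degree more than $d$ on a $(d+2)$-flat keeps
degree more than $d$ on at least half of its hyperplanes; coarser bounds for
directions appear in \cite{KM,MZ}. What we add is that these bounds hold with
relative error $O(2^{-d})$, and that at this precision second moments suffice.
No hypercontractive inequality is needed, nor any gluing of polynomials, and
one argument covers all $d$ and $n$.

\paragraph{Organization of this paper:}
Section~\ref{sec:main} states two lemmas and deduces Theorem~\ref{thm:main}
from them. Section~\ref{sec:analysis} proves the lemmas. The appendix, which
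the proof does not use, discusses the constants.

\section{Proof of Main Theorem}\label{sec:main}

\subsection{Preliminaries}

Throughout, $k=d+1$ and $K=2^k$. We write $\oplus$ when adding values of $f$ in
$\F_2$, and treat the resulting bits as the real numbers $0$ and $1$ when
taking expectations. Call a $k$-flat \emph{odd} if $f$ sums to $1$ on it. We
need one standard fact.

\begin{proposition}\label{prop:odd}
$\Rej(f)$ is the fraction of $k$-flats that are odd. If $\Rej(f)=0$, then
$\delta_d(f)=0$.
\end{proposition}

\begin{proof}
In a multilinear polynomial over $\F_2$, the coefficient of $\prod_{i\in I}x_i$
is the sum of the polynomial over the vectors supported on $I$. Applied to the
top coefficient of $f$ restricted to a $k$-flat, this gives the first claim. If
$|I|\geq k$, the vectors supported on $I$ form a disjoint union of $k$-flats,
which gives the second.
\end{proof}

Let $M=(x,a_1,\dots,a_k)$ be a uniformly random matrix in
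$\F_2^{n\times(k+1)}$, listed by columns. We also regard $M$ as the uniformly
random affine map $t\mapsto x+\sum_it_ia_i$ from $\F_2^k$ to $\F_2^n$. The
outcome of the Gowers norm test is
\[
F(M)=\bigoplus_{t\in\F_2^k}f\Big(x+\sum_it_ia_i\Big).
\]
For $z,a\in\F_2^n$ define
\[
\rho=\E[F],\qquad p(z)=\E[F\mid x=z],\qquad q(a)=\E[F\mid a_k=a].
\]
On a uniform input, both $p$ and $q$ have mean $\rho$.

If the $a_i$ are linearly dependent, the terms of $F(M)$ cancel in pairs.
Conditioned on their independence, which has some probability $\pi\in(0,1]$,
the image of $M$ is a uniform $k$-flat through $x$. Hence
\begin{equation}\label{eq:flats}
\rho=\pi\cdot\Rej(f),\qquad
p(z)=\pi\cdot\Pr[\text{a uniform $k$-flat through $z$ is odd}].
\end{equation}

\subsection{Key Lemmas}

The first lemma says that fixing a point can barely lower the rejection
probability, and that fixing a direction can barely raise it.

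\begin{lemma}\label{lem:onesided}
For all $z,a\in\F_2^n$, we have $p(z)\geq\rho-\frac{\rho}{K}$ and
$q(a)\leq\rho+\frac{\rho}{K-1}$.
\end{lemma}

The second says that, nevertheless, $p$ or $q$ must fluctuate.

\begin{lemma}\label{lem:variance}
$K\cdot\Var[p]+(K-1)\cdot\Var[q]\geq\rho-3\rho^2$.
\end{lemma}

Together they produce a point to repair.

\begin{corollary}\label{cor:point}
If $\rho>0$, then $\max_zp(z)\geq1-3\rho$.
\end{corollary}

\begin{proof}
A random variable $X\in[\alpha,\beta]$ with mean $\rho$ satisfies
$\Var[X]\leq(\beta-\rho)(\rho-\alpha)$, as one sees by expanding
$\E[(\beta-X)(X-\alpha)]\geq0$. (This is the Bhatia--Davis inequality
\cite{BD}.) By Lemma~\ref{lem:onesided}, and since $q\geq0$,
\[
\Var[p]\leq(\max p-\rho)\cdot\frac{\rho}{K},\qquad
\Var[q]\leq\frac{\rho}{K-1}\cdot\rho.
\]
Substituting in Lemma~\ref{lem:variance} gives
$\rho\cdot\max p\geq\rho-3\rho^2$.
\end{proof}

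\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Rej(f)\leq1/12$. If $\Rej(f)>0$, then $0<\rho\leq1/12$ by
\eqref{eq:flats}, so Corollary~\ref{cor:point} gives a point $z$ with
$p(z)\geq3/4$. By \eqref{eq:flats} again, at least $3/4$ of the $k$-flats
through $z$ are odd. Flip the value $f(z)$. This changes the parity of exactly
the $k$-flats through $z$, which are a $2^{k-n}$ fraction of all $k$-flats. The
rejection probability therefore drops by at least
$(\frac34-\frac14)2^{k-n}=2^{d-n}$.

Repeat this step while the rejection probability is positive. After at most
$2^{n-d}\Rej(f)$ flips it is zero, and by Proposition~\ref{prop:odd} we have
reached a polynomial of degree at most $d$. Thus the original function
satisfies $\delta_d(f)\leq2^{-d}\Rej(f)$.
\end{proof}

\section{Analysis of the Gowers norm test}\label{sec:analysis}

Let $e_0,\dots,e_k$ be the standard basis of $\F_2^{k+1}$.

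\subsection{Lemma~\ref{lem:onesided}: Fixing a point or a direction}

We go up one dimension and compare two families of hyperplanes.

\textbf{Lemma~\ref{lem:onesided} (recalled):}
\emph{For all $z,a\in\F_2^n$, we have $p(z)\geq\rho-\frac{\rho}{K}$ and
$q(a)\leq\rho+\frac{\rho}{K-1}$.}

\begin{proof}
Given an affine map $B:\F_2^{k+1}\to\F_2^n$, define a linear functional
$\Lambda$ on the space of the $4K$ affine functions $\ell:\F_2^{k+1}\to\F_2$ by
\[
\Lambda(\ell)=\bigoplus_{y\in\F_2^{k+1}}\ell(y)f(B(y)).
\]
For nonconstant $\ell$, this is the value of $F$ on the restriction of $B$ to
the hyperplane $\{\ell=1\}$, under any affine identification of that hyperplane
with $\F_2^k$.

Let $L$ be a subspace consisting of $2K$ of the affine functions. Either
$\Lambda$ vanishes on $L$, or it is balanced on both $L$ and the complementary
coset. In both cases, summing over the reals,
\begin{equation}\label{eq:balanced}
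\sum_{\ell\in L}\Lambda(\ell)\;\leq\;\sum_{\ell\notin L}\Lambda(\ell).
\end{equation}
We take the expectation of \eqref{eq:balanced} for two choices of $B$ and $L$.

\emph{Points.} Let $B$ be uniform subject to $B(0)=z$, and let
$L=\{\ell:\ell(0)=0\}$. For the $2K-1$ nonzero $\ell\in L$, the hyperplane
$\{\ell=1\}$ misses $0$. Every affine map on it extends to exactly one
admissible $B$, so the restriction of $B$ is uniform and
$\E[\Lambda(\ell)]=\rho$. For the $2K-1$ nonconstant $\ell\notin L$, the
hyperplane contains $0$ and the restriction is uniform subject to $0\mapsto z$,
so $\E[\Lambda(\ell)]=p(z)$. The constant function $1$ is the sum of one
function of each kind, so $\E[\Lambda(1)]\leq\rho+p(z)$. Therefore
\[
(2K-1)\rho\leq(2K-1)p(z)+\rho+p(z),
\]
that is, $(K-1)\rho\leq Kp(z)$.

\emph{Directions.} Let $B$ be uniform subject to $B(e_k)-B(0)=a$, and let
$L=\{\ell:\ell(e_k)=\ell(0)\}$. For the $2K-2$ nonconstant $\ell\in L$, the
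hyperplane is parallel to $e_k$ and the restriction is uniform subject to
sending that direction to $a$, so $\E[\Lambda(\ell)]=q(a)$. For the $2K$
functions $\ell\notin L$, the hyperplane is not parallel to $e_k$. Every affine
map on it again extends to exactly one admissible $B$, so
$\E[\Lambda(\ell)]=\rho$. Dropping the two constant functions from the left
side of \eqref{eq:balanced} gives $(2K-2)q(a)\leq2K\rho$.
\end{proof}

\subsection{Lemma~\ref{lem:variance}: Bounding the variances from below}

For $S\in\F_2^{n\times(k+1)}$ let
$\hF(S)=\E[F(M)(-1)^{\mathrm{tr}(S^\top M)}]$. Then $\hF(0)=\rho$, and
Parseval's identity gives $\sum_S\hF(S)^2=\rho$. Similarly let
$\widehat p(\eta)=\E_z[p(z)(-1)^{\eta\cdot z}]$, and likewise for $q$.

\textbf{Lemma~\ref{lem:variance} (recalled):}
$K\cdot\Var[p]+(K-1)\cdot\Var[q]\geq\rho-3\rho^2$.

\begin{proof}
We have $F(M)=\bigoplus_{u:\,u_0=1}f(Mu)$, where $u\in\F_2^{k+1}$. Let $T$ be
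an invertible matrix with $Te_0=e_0$; equivalently, $u\mapsto T^\top u$
preserves the coordinate $u_0$. Then $F(MT^\top)=F(M)$, and so
\begin{equation}\label{eq:symmetry}
\hF(ST)=\hF(S)\qquad\text{for all }S.
\end{equation}

\emph{Step 1: the left side is the Fourier weight on rank one.}
A matrix of rank one is uniquely of the form $\eta u^\top$ with $\eta,u\neq0$,
and multiplying it by $T$ replaces $u$ by $T^\top u$. In this way each of the
$K$ vectors with $u_0=1$ can be moved to $e_0$, and each of the $K-1$ nonzero
vectors with $u_0=0$ can be moved to $e_k$. Since
$\hF(\eta e_0^\top)=\widehat p(\eta)$ and
$\hF(\eta e_k^\top)=\widehat q(\eta)$, Parseval's identity for $p$ and $q$
gives
\[
W:=\sum_{\mathrm{rank}(S)=1}\hF(S)^2=K\cdot\Var[p]+(K-1)\cdot\Var[q].
\]

\emph{Step 2: averaging over one direction keeps half of the weight.}
Let $G=\E_{a_k}[F]$. Fix $a_1,\dots,a_{k-1}$ and put
$g(y)=\bigoplus_{t\in\F_2^{k-1}}f(y+\sum_{i<k}t_ia_i)$, so that
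$F=g(x)\oplus g(x+a_k)$. Let $\mu$ be the mean of $g$. Then $G=\mu$ when
$g(x)=0$, and $G=1-\mu$ when $g(x)=1$. Thus
\[
\E_x[G]=2\mu(1-\mu),\qquad
\E_x[G^2]=(1-\mu)\mu^2+\mu(1-\mu)^2=\mu(1-\mu).
\]
Averaging over $a_1,\dots,a_{k-1}$ gives $\E[G^2]=\rho/2$. The Fourier
expansion of $G$ consists of the terms of $F$ with $Se_k=0$. Hence
\begin{equation}\label{eq:half}
\sum_{S:\,Sc=0}\hF(S)^2=\frac{\rho}{2}
\end{equation}
holds for $c=e_k$. Choosing $T$ with $Te_k=c$ in \eqref{eq:symmetry} shows that
it holds for every $c\in\F_2^{k+1}\setminus\{0,e_0\}$.

\emph{Step 3: higher ranks keep at most a quarter.}
Choose $c$ uniformly among these $2K-2$ vectors. If $S$ has rank $r\geq1$, its
kernel has $2K/2^r-1$ nonzero elements, so
\[
\Pr_c[Sc=0]\leq\frac{2K/2^r-1}{2K-2}\leq2^{-r}.
\]
Average \eqref{eq:half} over $c$, and separate the ranks $0$, $1$ and at least
$2$:
\[
\frac{\rho}{2}\;\leq\;\rho^2+\frac{W}{2}+\frac{\rho-\rho^2-W}{4}.
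\]
This rearranges to $W\geq\rho-3\rho^2$.
\end{proof}

\appendix

\section{Tightness of the constants}\label{app}

The proof gives the correct leading constant when the rejection probability is
small. Suppose $R=\Rej(f)<1/6$, and at each step flip a point maximizing $p$.
By Corollary~\ref{cor:point}, each flip lowers the rejection probability by at
least $(1-6R)2^{k-n}$. In the other direction, every odd flat contains a point
where $f$ differs from a fixed nearest codeword, so a union bound applies.
Together these give
\[
(1-6R)\cdot2^{d+1}\delta_d(f)\;\leq\;R\;\leq\;2^{d+1}\delta_d(f).
\]

The constant $1/12$ cannot be raised to $0.29$. Take $f=x_1x_2\cdots x_k$. A
nonzero polynomial of degree $k$ equals $1$ on at least a $2^{-k}$ fraction of
the points, so $\delta_d(f)=2^{-k}$ and $2^d\delta_d(f)=1/2$. A $k$-flat meets
the support of $f$ in the empty set or in a flat. It is therefore odd exactly
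when the intersection is a single point, that is, when it projects bijectively
onto the first $k$ coordinates. As $n\to\infty$, the probability of this tends
to $\prod_{i=1}^k(1-2^{-i})$, which is less than $0.29$ for large $k$.

\end{document}
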